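\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}

\title[Transcendental growth of tensor powers]
{Transcendental growth of tensor powers for finite dimensional Hopf algebras}
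\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
The nonprojective parts of the tensor powers of a module have an exponential
growth rate, and Benson and Symonds asked whether it is always an algebraic
integer. We answer this question for finite dimensional Hopf algebras: over
every field of positive characteristic the rate can be transcendental, even for
a periodic module. Over a rational function field, no algorithm decides whether
it equals a given integer.
\end{abstract}

\section{Introduction}

Decomposing the tensor powers of a modular representation is seldom possible,
and much recent work has turned to their asymptotics instead. Let $M$ be a
finite dimensional module for a finite dimensional Hopf algebra. Its {\em core}
is the summand that remains when all projective summands have been removed.
Write $c_n(M)$ for the dimension of the core of $M^{\ot n}$. This sequence is
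submultiplicative, so there is a limit
\[ \gamma(M)=\lim_{n\to\infty}\sqrt[n]{c_n(M)}. \]
This invariant was introduced for finite groups by Benson and Symonds~\cite{BS},
developed further by Benson~\cite{B}, and studied for Hopf algebras by Zhang, Li
and Zhang~\cite{ZLZ}.

One may think of $\gamma$ as a Frobenius--Perron dimension for the stable module
category, and the question arises whether it has the same arithmetic nature.
Benson and Symonds asked whether it is always an algebraic integer, and
conjectured that $c_n(M)$ eventually satisfies a linear recurrence with constant
coefficients. Meng~\cite{M} found modules for abelian $p$-groups with no such
recurrence. Those modules are $\Omega$-algebraic, so by a theorem of Chirvasitu,
Hudson and Upadhyay~\cite{CHU} their generating functions, and therefore their
growth rates, are still algebraic. For group representations, Coulembier,
Etingof and Ostrik~\cite{CEO} proved that a related rate, that of the number of
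summands of dimension prime to $p$, is always algebraic. As far as we know, no
transcendental value of $\gamma$ has been found for any finite dimensional Hopf
algebra.

Here we show that for Hopf algebras, and so for finite tensor categories, the
answer to the question is negative. Fix a field $k$ of characteristic $p>0$. We
describe commutative local Hopf algebras $A_d$ of dimension $p^{4d+1}$ with the
following properties.

\begin{itemize}
\item There is an $A_4$-module $M$ with $\Omega^2M\cong M$ for which $\gamma(M)$
is transcendental.
\item For this module, the generating function of $c_n(M)$ is not algebraic, and
$c_n(M)$ satisfies no linear recurrence even with polynomial coefficients.
\item If $k=\F_p(s)$, there is no algorithm which, given an $A_3$-module $M$ and
an integer $m$, decides whether $\gamma(M)=m$.
\item Both examples come from a general construction. Take any bounded complex of
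finite dimensional bimodules over $k[x_1,\dots,x_d]$ on which the $x_i^p$ act as
zero. The growth rate of its derived tensor powers, multiplied by $(2p)^d$, is
$\gamma(M)$ for some periodic $A_d$-module $M$.
\end{itemize}
Our Hopf algebras are not cocommutative. We do not settle the question in its
original setting of group algebras, nor for Hopf algebras in characteristic zero.

To be specific, put $q=p^3$ and
\[ A_d=k[z_1,\dots,z_d,y_1,\dots,y_d,t]/(z_i^q,\ y_i^p,\ t^p), \]
where the $z_i$ and $y_i$ are primitive and
\[ \Delta(t)=t\ot1+1\ot t+\sum_i z_i\ot y_i. \]
This is the coordinate ring of an infinitesimal Heisenberg group. It is also the
smash coproduct for the action $t\mapsto t+\sum_i\ell_iy_i$ of the group scheme
$L=\Spec k[z]/(z_i^q)$ on the primitively generated Hopf algebra
$k[y,t]/(y_i^p,t^p)$. For a finite group $L$, Benson and Witherspoon~\cite{BW}
showed that in a tensor product of modules for a smash coproduct, the first
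factor twists the second by elements of $L$. When $L$ is infinitesimal, the
twisting is by nilpotent operators on the first factor. We use these operators
to record the difference between the left and right actions on a bimodule.

The passage from bimodules to $A_d$-modules is carried out in
Section~\ref{bimodules}. In Section~\ref{transcendental} we build a complex of
bimodules from line bundles on the projective line, and prove that its growth
rate is transcendental. Section~\ref{undecidable} deals with undecidability.

\section{Bimodules and tensor powers}\label{bimodules}

We begin with some notation, and then compare the two kinds of tensor power.
Unadorned tensor products are over $k$, and complexes are graded homologically.
For a complex $Z$, write $h(Z)$ for the total dimension of its homology. If
$f_1,\dots,f_r$ are commuting endomorphisms of $Z$, write $\Kos(f_1,\dots,f_r;Z)$
for the Koszul complex. Suppose that $h(Z)$ is finite and $f^p=0$. Then
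$h(\Kos(f;Z))$ is twice the dimension of the cokernel of $f$ on $H_*(Z)$, so it
lies between $2h(Z)/p$ and $2h(Z)$. By induction, if each $f_i^p=0$ then
\begin{equation}\label{kos}
(2/p)^r\,h(Z)\ \le\ h(\Kos(f_1,\dots,f_r;Z))\ \le\ 2^r\,h(Z).
\end{equation}

Let $Q=k[x_1,\dots,x_d]$ and $I=(x_1^p,\dots,x_d^p)$. Call a bounded complex $X$
of finite dimensional $Q$-bimodules {\em admissible} if $IX=XI=0$. For such a
complex, set
\[ e_n(X)=h(X\Lot_Q\cdots\Lot_QX\Lot_Qk), \]
with $n$ factors $X$, where $k=Q/(x_1,\dots,x_d)$.

We shall use Eisenbud's theorem \cite[Theorem~4.1]{E} that over a local complete
intersection, a minimal free resolution with bounded ranks is eventually periodic
of period dividing two.

\begin{thm}\label{realise}
Let $X$ be admissible. There exist a finite dimensional $A_d$-module $M$ with
$\Omega^2M\cong M$ and a constant $\kappa\ge1$ such that for all $n\ge1$,
\[ \kappa^{-1}(2p)^{dn}e_n(X)\ \le\ c_n(M)\ \le\ \kappa\,(2p)^{dn}e_n(X). \]
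In particular, $\gamma(M)=(2p)^d\lim_{n\to\infty}\sqrt[n]{e_n(X)}$.
\end{thm}

\begin{proof}
Write $A=A_d$. We first replace $A$ by a differential graded (dg) model; a similar
use of Koszul algebras for elementary abelian groups appears in~\cite{BIK}. Let
\[ \cA=k[z_i,y_i,t]\ot\Lambda(\zeta_i,\eta_i,\tau),\qquad
\partial\zeta_i=z_i^q,\quad \partial\eta_i=y_i^p,\quad \partial\tau=t^p, \]
with the exterior generators in degree one. Define $\Delta$ on $z_i,y_i,t$ by the
same formulas as in $A$, make $\zeta_i$ and $\eta_i$ primitive, and put
\[ \Delta(\tau)=\tau\ot1+1\ot\tau+\sum_i z_i^p\ot\eta_i. \]
This is coassociative because $z_i^p$ and $\eta_i$ are primitive, and
$\partial\Delta(\tau)=\Delta(t^p)$. So $\cA$ is a dg bialgebra, and the quotient
map $\cA\to A$ is a quasi-isomorphism of dg bialgebras.

Let $a_i$ and $b_i$ denote the left and right actions of $x_i$ on $X$. Set
\[ N=\Lambda(\zeta_i,\eta_i)\ot X[z_1,\dots,z_d]/(z_i^p-a_i+b_i), \]
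with the differential coming from $X$. On $N$ we have $z_i^{p^2}=(a_i-b_i)^p=0$.
So $N$ becomes a finite dimensional dg $\cA$-module if $z_i,\zeta_i,\eta_i$ act by
multiplication, $y_i$ and $t$ act as zero, and $\tau$ acts as $\sum_ia_i\eta_i$.

Choose a semifree resolution $G\to N$ over $\cA$, bounded below and with finitely
many generators in each degree. Then $Y=A\ot_\cA G$ is a complex of finitely
generated free $A$-modules, quasi-isomorphic to $N$ over $\cA$. Fix $m_0$ greater
than the top degree of $N$, and let $M$ be the core of the cokernel of
$Y_{m_0+1}\to Y_{m_0}$. The resulting map $Y\to M[m_0]$ has perfect cone. Since
tensoring on either side preserves free modules, so does its $n$th tensor power.
Thus for fixed $n$ and all large $m$,
\begin{equation}\label{compare}
\Tor^A_{m-nm_0}(k,M^{\ot n})\ \cong\ \Tor^A_m(k,Y^{\ot n})\ \cong\
\Tor^\cA_m(k,N^{\ot n}).
\end{equation}

Next we describe $W=N^{\ot n}$. A second subscript $j$ indicates an operator on
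the $j$th factor. The elements $y_i$ and $t$ act on $W$ as zero, while
$z_i,\zeta_i,\eta_i$ act as $\sum_jz_{ij}$, $\sum_j\zeta_{ij}$, $\sum_j\eta_{ij}$.
In particular $z_i^{p^2}$, and so $z_i^{q-1}$, acts as zero. The iterated coproduct
shows that $\tau$ acts as
\[ \sum_{i,j}\Bigl(a_{ij}+\sum_{l<j}(a_{il}-b_{il})\Bigr)\eta_{ij}. \]
The coefficients of $\eta_{i,j+1}$ and $\eta_{ij}$ differ by $a_{i,j+1}-b_{ij}$. So
on setting $\varepsilon_{ij}=\sum_{l>j}\eta_{il}$ for $1\le j<n$, we obtain
\begin{equation}\label{tau}
\tau=\sum_ia_{i1}\eta_i+\sum_i\sum_{j<n}(a_{i,j+1}-b_{ij})\,\varepsilon_{ij}
\qquad\text{on }W.
\end{equation}
The second sum is a Koszul differential, and it is the one occurring in the
standard model
\[ X_n=\Kos\bigl(a_{i,j+1}-b_{ij}\ (1\le i\le d,\ 1\le j<n);\ X^{\ot n}\bigr) \]
for the $n$-fold derived tensor power of $X$ over $Q$.

To compute the last term of \eqref{compare}, we resolve $k$ over $\cA$ by Tate's
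construction~\cite{T}. Adjoin exterior variables $\theta_i,\theta_i',\theta''$ of
degree one and divided power variables $U_i,V_i,T$ of degree two, with
\begin{gather*}
\partial\theta_i=z_i,\qquad \partial\theta'_i=y_i,\qquad \partial\theta''=t,\\
\partial U_i=\zeta_i-z_i^{q-1}\theta_i,\qquad
\partial V_i=\eta_i-y_i^{p-1}\theta_i',\qquad
\partial T=\tau-t^{p-1}\theta''.
\end{gather*}
To see that this is a resolution, use $\partial U_i,\partial V_i,\partial T$ as
exterior generators in place of $\zeta_i,\eta_i,\tau$. It then becomes a tensor
product of the usual resolutions of $k$ over polynomial and exterior algebras on
one generator. Tensoring over $\cA$ with $W$ gives
\begin{equation}\label{tate}
\Lambda(\theta'_i,\theta'')\ot W\la U_i,V_i,\theta_i,T\ra ,
\end{equation}
where angle brackets denote adjunction of variables. Here the first factor has zero
differential and dimension $2^{d+1}$, and in the second the differentials of
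$U_i,V_i,\theta_i,T$ are $\zeta_i,\eta_i,z_i,\tau$.

We simplify \eqref{tate} in two steps. Let $\overline W=W/(\zeta_i,\eta_i)W$. As a
dg module over $\Lambda(\zeta_i,\eta_i)$, we have
$W\cong\Lambda(\zeta_i,\eta_i)\ot\overline W$. Hence the projection
$W\la U_i,V_i\ra\to\overline W$ is a quasi-isomorphism. It commutes with the $z_i$
and $\tau$, so it remains one when $\theta_i$ and $T$ are adjoined. Now put
\[ C=\Lambda(\varepsilon_{ij})\ot X^{\ot n},\qquad f_i=\sum_j(a_{ij}-b_{ij}). \]
Use $z_i$ as a variable in place of $z_{in}$, and decompose according to the
monomials in the $z_{ij}$ and $\zeta_{ij}$ with $j<n$. This writes $\overline W$ as a
direct sum of $(2p)^{d(n-1)}$ shifted copies of
\[ C[z]/(z_i^p-f_i)=k[z]\ot_{k[f]}C, \]
compatibly with the $z_i$ and $\tau$. Here $k[f]$ is a polynomial ring in $d$
variables, mapping to $k[z]$ by $f_i\mapsto z_i^p$, and $\tau$ acts on $C$ by the
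second sum in \eqref{tau}. For the second step, note that $\Kos(f_i;k[f])$ and
$\Kos(z_i;k[z])$ are both finite free resolutions of $k$ over $k[f]$, so they are
homotopy equivalent. Therefore $(k[z]\ot_{k[f]}C)\la\theta_i\ra$ is
quasi-isomorphic to $D=\Kos(f_i;C)$, again compatibly with $\tau$.

We are left with $D\la T\ra$. Since $D$ is bounded, in high degrees this agrees with
the two-periodic complex obtained from $D$, graded modulo two, with differential
$\partial+\tau$. Give the $\varepsilon_{ij}$ degree $-1$ instead of $1$, which does
not change parities. Then $(D,\partial+\tau)$ is a shift of $\Kos(f_i;X_n)$. Write
$h_n=h(\Kos(f_i;X_n))$, and let $\beta_m$ be the $m$th Betti number of the core $M_n$
of $M^{\ot n}$. Together with \eqref{compare}, we have shown that for large $m$,
\[ \beta_m+\beta_{m+1}=2^{d+1}(2p)^{d(n-1)}h_n. \]

The algebra $A$ is a self-injective local complete intersection and $M_n$ has no free
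summand, so Eisenbud's theorem gives $\Omega^2M_n\cong M_n$. It follows that
\[ \beta_m\dim A=\dim\Omega^mM_n+\dim\Omega^{m+1}M_n \]
is independent of $m$. Hence $\beta_0=2^d(2p)^{d(n-1)}h_n$, and of course
$\beta_0\le c_n(M)\le\beta_0\dim A$. Finally, $e_n(X)=h(\Kos(b_{1n},\dots,b_{dn};X_n))$,
and $f_i^p=b_{in}^p=0$ on $X_n$. Two applications of \eqref{kos} give
$p^{-d}e_n(X)\le h_n\le p^de_n(X)$, which completes the proof.
\end{proof}

\section{A transcendental growth rate}\label{transcendental}

We now take $d=4$ and construct an admissible complex for which $e_n(X)$ can be
counted. The construction transports a functor on sheaves over two projective lines
to $Q$-modules. Each application of the transported functor creates some extra simple
modules, and we keep track of these with a $4\times4$ matrix.

Let $K$ be the path algebra of the Kronecker quiver $\bullet\rightrightarrows\bullet$.
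Beilinson's equivalence~\cite{Be}, given by the tilting bundle $\cT=\cO\oplus\cO(1)$,
identifies the bounded derived category of coherent sheaves on $\PP^1$ with that of
finite dimensional $K$-modules. Up to shift, it takes $\cO(m)$ to the module
\[ E_m=\bigl(H^*(\cO(m-1))\rightrightarrows H^*(\cO(m))\bigr), \]
of dimension vector $(|m|,|m+1|)$. The simple modules are $E_{-1}$ and $E_0$. Put
$B=K\times K$, and write $E_m$ and $E'_m$ for these modules over the first and second
factors.

Let $\nu\colon\PP^1\to\PP^1$ be the morphism that squares the homogeneous coordinates,
and consider the exact functor
\[ (\cF_1,\cF_2)\longmapsto(\nu^*\cF_1,\ \cF_1\oplus\cF_2(1)) \]
on pairs of sheaves. The corresponding functor $\Psi$ on the derived category of $B$ is
the derived tensor product with a complex of bimodules, whose components are
$\RHom(\cT,\nu^*\cT)$, $K$ and $\RHom(\cT,\cT(1))$. Since $B\ot B^{\rm op}$ has finite
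global dimension, we may write $\Psi=Z\ot_B-$ with $Z$ a bounded complex of finite
dimensional projective bimodules. From now on we ignore shifts of direct summands and
write direct sums additively. Then
\begin{equation}\label{psi}
\Psi E_m=E_{2m}+E'_m,\qquad \Psi E'_m=E'_{m+1}.
\end{equation}

There are exact functors in both directions between $B$-modules and $Q$-modules. The
product of any two arrows in $B$ is zero, so we have an algebra map $Q\to B$ sending
$x_1,x_2$ to the arrows of the first quiver and $x_3,x_4$ to those of the second. Let
$\alpha$ be restriction along this map. For a $Q$-module $N$, let $\beta N$ be the
$B$-module with $N$ at all four vertices and with the arrows acting as
$x_1,\dots,x_4$. (This is a variant of the separated quiver construction for algebras
with radical square zero; see \cite[Section~X.2]{ARS}.)

If $E=(E^0\rightrightarrows E^1)$ is a module for one factor of $B$, then the component
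of $\beta\alpha E$ over that factor is the direct sum of $E$,
$(E^1\rightrightarrows0)$ and $(0\rightrightarrows E^0)$. Over the other factor, the
arrows act as zero. So $\beta\alpha=1+\Gamma$ on sums of the $E_m$ and $E_m'$, where
$\Gamma$ is the additive operator given by
\begin{equation}\label{gamma}
\begin{aligned}
\Gamma E_m&=|m+1|\,E_{-1}+|m|\,E_0+(|m|+|m+1|)(E'_{-1}+E'_0),\\
\Gamma E'_m&=|m+1|\,E'_{-1}+|m|\,E'_0+(|m|+|m+1|)(E_{-1}+E_0).
\end{aligned}
\end{equation}

Regard $\beta(Q/I)$ as a $B$-$Q$-bimodule, and define
\[ X=Z\ot_B\beta(Q/I), \]
with $Q$ acting on the left through $B$. This complex is admissible. Replacing $Q/I$ by
$\Kos(x_1^p,\dots,x_4^p;Q)$ resolves it by bimodules that are projective on the right.
So if $IN=0$ then
\[ X\Lot_QN\cong\alpha\Psi\beta N\ot\Lambda(k^4), \]
a sum of sixteen shifts of $\alpha\Psi\beta N$. This applies to $N=k$ and to all
$\alpha E_m$ and $\alpha E'_m$. Since $\beta k$ is the sum $S$ of the four simple
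$B$-modules, induction gives
\begin{equation}\label{en}
e_n(X)=16^n\dim\ \Psi\bigl((1+\Gamma)\Psi\bigr)^{n-1}S.
\end{equation}

On the free abelian group spanned by the four simple modules, define a matrix and a row
vector of power series by
\[ R(u)=\sum_{j\ge1}u^j\,\Gamma\Psi^j,\qquad \delta(u)=\sum_{j\ge1}u^j\dim\Psi^j. \]
Expanding \eqref{en} and cutting each word at the occurrences of $\Gamma$, we get
\begin{equation}\label{renewal}
\sum_{n\ge1}16^{-n}e_n(X)\,u^n=\sum_{r\ge0}\delta(u)\,R(u)^r\,S.
\end{equation}
All coefficients here are nonnegative. The matrix $R(u)$ is governed by the series
\[ \varphi(u)=\sum_{i\ge0}u^{\,i+2^i}. \]

\begin{lemma}\label{matrix}
For $0<u<1/2$, the entries of $R(u)$ and $\delta(u)$ converge and are positive, and
\[ R(u)=R_0(u)+\varphi(u)R_1(u). \]
Here $R_0$ and $R_1$ have entries in $\Q(u)$ without poles in this interval, and $R_1(u)$
is nonzero with nonnegative entries. One diagonal entry of $R(u)$ tends to infinity as
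$u\to1/2$.
\end{lemma}

\begin{proof}
By \eqref{psi}, for $j\ge1$ we have
\begin{align*}
\Psi^jE'_{-1}&=E'_{j-1}, & \Psi^jE_{-1}&=E_{-2^j}+\sum_{i+l=j-1}E'_{l-2^i},\\
\Psi^jE'_0&=E'_j, & \Psi^jE_0&=E_0+\sum_{l<j}E'_l,
\end{align*}
where $i,l\ge0$. The dimensions are $O(2^j)$, which gives convergence. In each case
$E'_1$ occurs for some $j$, and $\Gamma E'_1$ involves all four simple modules, which
gives positivity.

By \eqref{gamma}, the columns of $R(u)$ belonging to $E'_{-1}$, $E'_0$ and $E_0$ are
rational, with poles only at $u=1$. In the column belonging to $E_{-1}$, the terms
$E_{-2^j}$ contribute rational functions with poles only at $1/2$ and $1$. Their
contribution to the diagonal entry is $\sum_j(2^j-1)u^j$, which tends to infinity as
$u\to1/2$. For the remaining terms we use the identity
\[ \sum_{l\ge0}|l-a|\,u^l=\frac{a}{1-u}-\frac{u}{(1-u)^2}+\frac{2u^{a+1}}{(1-u)^2}, \]
valid for integers $a\ge0$. Take $a=2^i$ or $a=2^i-1$, multiply by $u^{i+1}$, and sum
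over $i$. Modulo rational functions with poles only at $1/2$ and $1$, this gives
\[ \sum_{i,l}|l-2^i|\,u^{i+l+1}\equiv\frac{2u^2\varphi(u)}{(1-u)^2},\qquad
   \sum_{i,l}|l-2^i+1|\,u^{i+l+1}\equiv\frac{2u\,\varphi(u)}{(1-u)^2}. \]
By \eqref{gamma}, the contribution to each entry of the column is one of these two series
or their sum.
\end{proof}

We need the following case of a theorem of Mahler \cite{Ma}, \cite[Theorem~1.2]{N}. Let
$F(w)$ be a power series with coefficients in a number field, convergent for $|w|<1$ and
not an algebraic function. If $F(w)=w+cF(w^2)$ for a nonzero algebraic number $c$, then $F$
takes transcendental values at all algebraic $w$ with $0<|w|<1$.

For algebraic $u$ with $0<u<1$, this applies to $F(w)=\sum_iu^iw^{2^i}$, with $c=u$.
Indeed, by Hadamard's gap theorem the unit circle is a natural boundary, so $F$ is not
algebraic. Thus $\varphi(u)=F(u)$ is transcendental for every such $u$.

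\begin{thm}\label{main}
Let $k$ be any field of positive characteristic. There is a finite dimensional
$A_4$-module $M$ with $\Omega^2M\cong M$ such that $\gamma(M)$ is transcendental.
\end{thm}

\begin{proof}
Let $M$ be the module obtained from $X$ by Theorem~\ref{realise}. By Perron--Frobenius
theory, the spectral radius of a matrix with positive entries is a strictly increasing
function of each entry, and is at least as large as each diagonal entry. So by
Lemma~\ref{matrix}, the spectral radius of $R(u)$ increases continuously from $0$ to
$\infty$ on the interval $(0,1/2)$. Let $u_0$ be the point where it equals $1$. The series
\eqref{renewal} converges for $0<u<u_0$ and diverges for $u_0<u<1/2$. Therefore
\[ \gamma(M)=16\,(2p)^4/u_0. \]

Suppose that $u_0$ is algebraic. Then the polynomial
\[ P(\lambda)=\det\bigl(1-R_0(u_0)-\lambda R_1(u_0)\bigr) \]
has algebraic coefficients. It vanishes at the transcendental number $\varphi(u_0)$, since
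$1$ is an eigenvalue of $R(u_0)$. So $P$ is identically zero. On the other hand, let
$\lambda$ be slightly less than $\varphi(u_0)$. The matrix $R_0(u_0)+\lambda R_1(u_0)$
still has positive entries, and is obtained from $R(u_0)$ by decreasing at least one of
them and increasing none. Its spectral radius is less than $1$, so $P(\lambda)\ne0$. This
contradiction proves the theorem.
\end{proof}

\begin{cor}
For this module, $\sum_nc_n(M)u^n$ satisfies no nonzero linear differential equation with
polynomial coefficients. In particular it is not an algebraic function, and $c_n(M)$ does
not eventually satisfy a nontrivial linear recurrence with polynomial coefficients.
\end{cor}

\begin{proof}
The series has rational coefficients, so if it satisfied such an equation it would satisfy
one over $\Q[u]$. Its singular points would then be algebraic. But by Pringsheim's theorem,
$1/\gamma(M)$ is a singular point.
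\end{proof}

\begin{remark}
The plan of exhibiting a growth rate as the root of an equation involving a power series
with transcendental values was used for dynamical degrees by Bell, Diller and
Jonsson~\cite{BDJ}. Note also that the failure of algebraicity is not caused by any defect
in the theory of support varieties. Over an algebraically closed field, Negron and
Pevtsova~\cite{NP} proved that for the coordinate ring of a connected finite group scheme,
such as $A_d$, the support of a tensor product is the intersection of the supports.
\end{remark}

\section{Undecidability}\label{undecidable}

Our second application of Theorem~\ref{realise} concerns the computation of $\gamma$. In
this section $k=\F_p(s)$ and $d=3$, and modules are specified by matrices over $k$.

An instance of Post's correspondence problem is a list $(w_1,w_1'),\dots,(w_g,w_g')$ of
pairs of words in two letters. A solution is a nonempty sequence $i_1,\dots,i_r$ with
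$w_{i_1}\cdots w_{i_r}=w'_{i_1}\cdots w'_{i_r}$. No algorithm decides whether a solution
exists~\cite{Po}. We encode an instance by matrices, in the manner of Paterson~\cite{Pa}.
Take the two letters to be $1$ and $s$, and for a word $w=\ell_1\cdots\ell_r$ put
$[w]=\sum_j\ell_js^{2(r-j)}$. This polynomial determines $w$. Define linear maps on $k^3$ by
\[ \sigma_i(v_1,v_2,v_3)=
\bigl(s^{2|w_i|}v_1+[w_i]v_3,\ \ s^{2|w'_i|}v_2+[w'_i]v_3,\ \ v_3\bigr), \]
and let $o=(0,0,1)$. Then
\[ \sigma_{i_r}\cdots\sigma_{i_1}o=([w_{i_1}\cdots w_{i_r}],\ [w'_{i_1}\cdots w'_{i_r}],\ 1). \]
So $i_1,\dots,i_r$ is a solution precisely when the first two coordinates of this vector
agree.

\begin{thm}
Let $k=\F_p(s)$. There is no algorithm which, given a finite dimensional $A_3$-module $M$
and an integer $m$, decides whether $\gamma(M)=m$. This remains true if $M$ is required to
be periodic.
\end{thm}

\begin{proof}
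For $v\in k^3$, let $N_v$ be the $Q$-module $k[\epsilon]/(\epsilon^2)$ on which $x_j$ acts
as $v_j\epsilon$. Let $P_i$ be the right module $Q/I$, with $x_j$ acting on the left as the
$j$th coordinate of $\sigma_i(x_1,x_2,x_3)$. Let $J=\Kos(x_1-x_2;Q/I)$, a complex of right
modules. Then
\[ X=\bigoplus_{i=1}^g\bigl(P_i\oplus(N_{\sigma_io}\ot J)\bigr) \]
is admissible.

Resolving $Q/I$ by a Koszul complex as before, we find that $P_i\Lot_QN_v$ is a sum of
eight shifts of $N_{\sigma_iv}$, and $P_i\Lot_Qk$ is a sum of eight shifts of $k$. Likewise
$h(J\Lot_Qk)=16$, while $h(J\Lot_QN_v)$ is $16$ if $v_1\ne v_2$ and $32$ if $v_1=v_2$. Thus
repeated application of $X\Lot_Q-$ to $k$ produces sums of shifts of $k$ and of modules
$N_v$ with $v=\sigma_{i_r}\cdots\sigma_{i_1}o$ and $r\ge1$. At each step a summand is
replaced by $24g$ summands, unless it is $N_v$ with $v_1=v_2$, in which case it is replaced
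by $40g$ summands. The number $e_n(X)$ lies between the number of summands after $n$ steps
and twice that number.

If the instance has no solution, there are exactly $(24g)^n$ summands after $n$ steps.
Suppose instead that there is a solution of length $r$. Every summand produces all the
$N_{\sigma_io}$ in one step, and so produces some $N_v$ with $v_1=v_2$ in $r$ steps. It
therefore produces at least $(24g)^{r+1}+1$ summands in $r+1$ steps, and the growth rate of
$e_n(X)$ exceeds $24g$.

So the periodic module $M$ of Theorem~\ref{realise} has $\gamma(M)=192\,p^3g$ if and only
if the instance has no solution. Finally, $M$ can be computed from the instance. Its
definition requires the resolution $G$ only up to degree $m_0+1$. This is a finite sequence
of syzygy computations over the polynomial ring $k[z_i,y_i,t]$, and the rest is linear
algebra over $k$.
\end{proof}

\end{document}
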